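\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\newcommand{\Sp}{\mathcal Sp}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\st}{\mathrm{st}}
\newcommand{\defemph}[1]{\textbf{#1}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorems}{Theorem}
\renewcommand{\theMainTheorems}{\Alph{MainTheorems}}

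\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The classification of slice filtrations]{The classification of slice filtrations for compact Lie groups, with applications to $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hill and Yarnall characterized slice connectivity for a finite group in terms of geometric fixed points. We give such a characterization for every compact Lie group $G$ and every choice of compact generators. We then classify all tensor $t$-structures on $G$-spectra whose truncations preserve filtered colimits: they correspond to pairs consisting of a smashing ideal and a semicontinuous connectivity function with the same support. Such a $t$-structure is compactly generated exactly when its ideal is. As an application, we determine for every finite $p$-group which stages of the regular slice filtration are suspensions of one another.
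\end{abstract}

\keywords{equivariant stable homotopy theory, slice filtration, $t$-structure, geometric fixed points}
\subjclass[2020]{55P91, 55P60, 18G80}
\maketitle

\section{Introduction}

Hill, Hopkins, and Ravenel built the slice filtration for their work on the Kervaire invariant \cite{HHR}. In the regular form due to Ullman \cite{Ullman}, its $n$th stage $\tau_{\geq n}$ is generated by the cells $G_+\wedge_H S^{k\rho_H}$ with $k|H|\geq n$, where $G$ is finite and $\rho_H$ is the regular representation. Hill and Yarnall proved that $E\in\tau_{\geq n}$ exactly when every $\Phi^HE$ is $\lceil n/|H|\rceil$-connective \cite[Theorem 2.5]{HY}. Wilson extended this to the filtrations associated to dimension functions \cite[\S1.3]{Wilson}, and a version for transfer systems is due to Blumberg, Hill, and Lawson; see \cite[Question 5]{FirstProof}.

These results concern finite isotropy groups, and in each of them the answer is one integer for every subgroup. Here we allow any compact Lie group and any compact generators, and we determine all of the categories that can occur.

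\begin{definition}
Let $G$ be a compact Lie group. A full subcategory $\tau$ of the category $\Sp^G$ of genuine $G$-spectra is \defemph{localizing} if it is closed under homotopy colimits and extensions. It is \defemph{$G$-localizing} if it is also closed under $G/H_+\wedge-$ for all $H$. We write $\langle\cS\rangle$ for the $G$-localizing subcategory generated by $\cS$, and we put
\[
\tau^\perp=\{Z : [E,Z]^G=0\text{ for all }E\in\tau\}.
\]
A \defemph{slice category} is a $G$-localizing subcategory $\tau$, generated by a set, for which $\tau^\perp$ is closed under filtered colimits.
\end{definition}

As in \cite{HY}, we do not ask for closure under desuspension. Slice categories are the connective parts of the tensor $t$-structures that are homotopically smashing in the sense of \cite{SSV}. Any set of compact $G$-spectra generates one.

Two invariants are needed to recognize the objects of such a category. For a class $\cS$ of $G$-spectra, a subgroup $H$, and $\fp\in\Spec\Z$, let
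\[
c_\cS(H,\fp)=\inf_{Y\in\cS}\conn\,(\Phi^HY)_\fp\ \in\Z\cup\{\pm\infty\}.
\]
When $\cS$ consists of compact objects and $p$ is a prime, let $t_\cS(H,p)$ be the least chromatic type at $p$ of the spectra $\Phi^HY$ with $Y\in\cS$. Write $T_p(k)$ for a $v_k$-telescope at $p$. Our first result is proved in Section~\ref{sec:char}.

\begin{MainTheorems}\label{thm:A}
Let $G$ be a compact Lie group and let $\cS$ be a set of compact $G$-spectra. A $G$-spectrum $E$ lies in $\langle\cS\rangle$ if and only if, for all $H\subset G$,
\begin{enumerate}
\item $(\Phi^HE)_\fp$ is $c_\cS(H,\fp)$-connective for all $\fp\in\Spec\Z$, and
\item $T_p(k)\wedge\Phi^HE\simeq\ast$ for all primes $p$ and all $1\leq k<t_\cS(H,p)$.
\end{enumerate}
\end{MainTheorems}

The regular slice cells give back the theorem of Hill and Yarnall. When $G$ has positive dimension, the dependence on $\fp$ already appears for induced representation spheres (Example~\ref{ex:SO3}).

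Theorem~\ref{thm:A} does not say which invariants occur, and it assumes that the generators are compact. Our main theorem addresses both points. Let $\Sub(G)$ be the space of closed subgroups with the Hausdorff metric.

\begin{definition}
A \defemph{connectivity function} is a conjugation invariant function
\[
c\colon\Sub(G)\times\Spec\Z\to\Z\cup\{\pm\infty\}
\]
such that $c(H,p)\leq c(H,0)$ for all primes $p$, and such that $\{H: c(H,\fp)\leq k\}$ is open for all $\fp$ and all $k\in\Z$. Its \defemph{support} is the set where $c<\infty$. For any function $c$, we put
\[
\tau_{\geq c}=\{E : (\Phi^HE)_\fp\text{ is $c(H,\fp)$-connective for all $H$ and $\fp$}\}.
\]
\end{definition}

A \defemph{smashing ideal} is a subcategory $\cL=\{E: f\wedge E\simeq\ast\}$, where $e\to S^0\to f$ is a cofiber sequence with $e\wedge f\simeq\ast$. Its support is the set of $(H,\fp)$ for which $(\Phi^HE)_\fp\not\simeq\ast$ for some $E\in\cL$. The \defemph{stable hull} $\tau^\st$ of a slice category $\tau$ is the $G$-localizing subcategory generated by all desuspensions of its objects. We prove the following in Section~\ref{sec:class}.

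\begin{MainTheorems}\label{thm:B}
For any compact Lie group $G$, the assignment $\tau\mapsto(\tau^\st,c_\tau)$ is a bijection from the slice categories in $\Sp^G$ to the pairs $(\cL,c)$ consisting of a smashing ideal and a connectivity function with the same support. The inverse is
\[
(\cL,c)\mapsto\cL\cap\tau_{\geq c}.
\]
Moreover, $\tau$ is generated by compact objects if and only if $\tau^\st$ is.
\end{MainTheorems}

In particular, the slice categories that contain some sphere $S^N$ are exactly the $\tau_{\geq c}$ with $c<\infty$, and they are all generated by compact objects. For finite $G$, the recent computation of the Balmer spectrum \cite{BHLM, OpenAI} turns Theorem~\ref{thm:B} into a numerical list of all compactly generated slice categories (Corollary~\ref{cor:finite}). We do not classify the smashing ideals themselves, which is an open problem even for the trivial group.

Theorem~\ref{thm:B} has several precedents. For derived categories of noetherian rings, Alonso, Jerem\'ias, and Saor\'in classified the compactly generated $t$-structures \cite{AJS}, and Hrbek and Nakamura showed that there are no other homotopically smashing ones \cite{HN}. Bousfield showed that nullification with respect to a finite $p$-torsion suspension depends only on its type and connectivity \cite{Bousfield}. Our nonequivariant argument combines ideas from these two settings. Thick ideals of compact $G$-spectra were classified in terms of type functions by Balmer and Sanders \cite{BS} and by Barthel, Greenlees, and Hausmann \cite{BGH}, and a semicontinuity condition already appears in the latter work.

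Hill and Yarnall also used suspensions by representations to sort the categories $\tau_{\geq n}$ for $C_{p^k}$, with $p$ odd, into $2^k$ classes. After a discussion of suspensions in Section~\ref{sec:reps}, we show in Section~\ref{sec:pgroups} that this cannot be improved, and we find the exact number for all $p$-groups.

\begin{MainTheorems}\label{thm:C}
Let $|G|=p^k$ with $k\geq1$. Up to smashing with invertible $G$-spectra, or equivalently with virtual representation spheres, the number of classes of regular slice categories $\tau_{\geq n}$ is as follows.
\[
\begin{array}{l|cc}
 & p\text{ odd} & p=2\\ \hline
G\text{ cyclic} & 2^k & 2^{k-1}\\
G\text{ not cyclic} & p^k-(p-2)^k & 2^k-1
\end{array}
\]
\end{MainTheorems}

\subsection*{Notation}
Until Section~\ref{sec:pgroups}, $G$ is a compact Lie group. Subgroups are closed, $i_H^\ast$ is restriction, and $W_GH=N_GH/H$. Limits and colimits are homotopical, and ordinary spectra are regarded as $G$-spectra by inflation. We use standard properties of geometric fixed points \cite{LMS}, and the fact that compact smooth $G$-manifolds are finite $G$-CW complexes \cite{Illman}.

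Points of $\Spec\Z$ are written $0$ or $p$, with residue fields $\kappa(0)=\Q$ and $\kappa(p)=\F_p$. For a spectrum $A$, we write $A_\fp$ for its localization, so that $A_0$ is its rationalization. We put $\conn A=\inf\{i:\pi_iA\neq0\}$ and call $A$ $k$-connective if $\conn A\geq k$. Thus $\infty$-connective means contractible. A finite spectrum has type $\infty$ at $p$ if its $p$-localization is contractible.

Using the periodicity theorem \cite{HS}, let $M_p(1)=S^0/p$ and let $M_p(k+1)$ be the cofiber of a $v_k$-self map of $M_p(k)$. We take $T_p(k)$ to be the telescope of this map.

\section{A characterization of slice categories}\label{sec:char}

\subsection{Reduction to geometric fixed points}
The reduction to ordinary spectra follows the isotropy separation argument of \cite{HY}. Note that a $G$-localizing subcategory is closed under retracts, and under smashing with pointed $G$-CW complexes and with connective spectra.

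\begin{lemma}\label{lem:ind}
For any class $\cS$, the functor $G_+\wedge_H-$ carries $\langle i_H^\ast\cS\rangle$ into $\langle\cS\rangle$.
\end{lemma}
\begin{proof}
Consider the $H$-spectra $Z$ with $G_+\wedge_H(H/K_+\wedge Z)\in\langle\cS\rangle$ for all $K\subset H$. They form a localizing subcategory, which is $H$-localizing because products of orbits are $H$-CW complexes. It contains $i_H^\ast Y$ for $Y\in\cS$, since $G_+\wedge_H(H/K_+\wedge i_H^\ast Y)\simeq G/K_+\wedge Y$.
\end{proof}

\begin{theorem}\label{thm:detect}
For any class $\cS$ of $G$-spectra, $E\in\langle\cS\rangle$ if and only if $\Phi^HE\in\langle\Phi^H\cS\rangle$ for all $H\subset G$.
\end{theorem}
\begin{proof}
Since $\Phi^H(G/K_+\wedge E)\simeq(G/K)^H_+\wedge\Phi^HE$, the condition defines a $G$-localizing subcategory containing $\cS$. This gives the forward direction.

For the converse, we induct on the dimension of $G$ and then on its number of components. Let $\cP$ be the family of proper subgroups. For $H\in\cP$ we have $i_H^\ast E\in\langle i_H^\ast\cS\rangle$ by induction, and so $G/H_+\wedge E\in\langle\cS\rangle$ by Lemma~\ref{lem:ind}. Hence $E\cP_+\wedge E\in\langle\cS\rangle$.

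The spectra $A$ with $\tilde E\cP\wedge A\in\langle\cS\rangle$ form a localizing subcategory. It contains $\Phi^GY$ for $Y\in\cS$, because $\tilde E\cP\wedge\Phi^GY\simeq\tilde E\cP\wedge Y$. It therefore contains $\Phi^GE$, which says that $\tilde E\cP\wedge E\in\langle\cS\rangle$. Finally, $E$ is an extension of $\tilde E\cP\wedge E$ by $E\cP_+\wedge E$.
\end{proof}

For a $G$-localizing subcategory $\tau$, put $\tau_H=\langle\Phi^H\tau\rangle\subset\Sp$ and
\[
\tau^H=\{Z\in\Sp^H:\Phi^KZ\in\tau_K\text{ for all }K\subset H\}.
\]
Let $E[H]$ be a pointed $G$-CW complex whose $K$-fixed points are equivalent to $S^0$ if $K$ is conjugate to $H$ and are contractible otherwise.

\begin{corollary}\label{cor:families}
The assignment $\tau\mapsto(\tau_H)_H$ is a bijection from $G$-localizing subcategories to conjugation invariant families of localizing subcategories of $\Sp$. Moreover, $G_+\wedge_H-$ carries $\tau^H$ into $\tau$.
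\end{corollary}
\begin{proof}
Injectivity is Theorem~\ref{thm:detect}. Given a family $(\sigma_H)$, let $\tau$ consist of those $E$ with $\Phi^HE\in\sigma_H$ for all $H$. For $A\in\sigma_H$ we have $E[H]\wedge A\in\tau$, so $\tau_H=\sigma_H$. For the last claim, Theorem~\ref{thm:detect} identifies $\tau^H$ with $\langle i_H^\ast\tau\rangle$, and Lemma~\ref{lem:ind} applies.
\end{proof}

Thus closure under smashing with orbits is both necessary and sufficient for a localizing subcategory to be described by localizing conditions on geometric fixed points.

\subsection{The stable hull}
If $\tau$ is $G$-localizing and generated by a set, there are natural cofiber sequences
\begin{equation}\label{eq:trunc}
P_\tau E\to E\to P^\tau E,\qquad P_\tau E\in\tau,\quad P^\tau E\in\tau^\perp
\end{equation}
by \cite[Proposition 1.4.4.11]{HA}. In particular, $E\in\tau$ if and only if $[E,Z]^G=0$ for all $Z\in\tau^\perp$. The category $\tau^\perp$ is closed under limits, extensions, and retracts, and under $F(A,-)$ for connective spectra $A$. It is closed under filtered colimits if and only if $P_\tau$ preserves them.

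Now let $\tau$ be a slice category. Then
\[
(\tau^\st)^\perp=\bigcap_{n\geq0}\Sigma^{-n}\tau^\perp
\]
is closed under wedges. Since $\tau^\st$ is closed under desuspension and under smashing with orbits, it is an ideal, and hence a smashing ideal \cite[\S3.3]{HPS}. Conversely, every smashing ideal $\cL$ is a slice category. If $e\to S^0\to f$ defines $\cL$, then $f$ is a ring spectrum, $\cL^\perp=\{Z:e\wedge Z\simeq\ast\}$, and Corollary~\ref{cor:families} gives
\[
\cL_H=\{A:\Phi^Hf\wedge A\simeq\ast\}.
\]

Let $R_H\colon\Sp\to\Sp^G$ be the right adjoint of $\Phi^H$. It preserves colimits, because $\Phi^H$ preserves compact objects. We have $A\in\tau_H^\perp$ if and only if $R_HA\in\tau^\perp$, so $\tau_H$ is a slice category of spectra. Comparing generators shows that $(\tau_H)^\st=(\tau^\st)_H$, and the connectivity invariant of $\tau_H$ is $c_\tau(H,-)$.

\begin{lemma}\label{lem:hull}
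Let $\tau$ be a slice category.
\begin{enumerate}
\item If $Y\in\tau^\st$ is compact, then $\Sigma^NY\in\tau$ for some $N$.
\item If $Z\in\tau^\st\cap\tau^\perp$, then $T_p(k)\wedge Z\simeq\ast$ for all $p$ and all $k\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) fails, then for each $n\geq0$ there is an essential map $Y\to Z_n$ with $Z_n\in\Sigma^{-n}\tau^\perp$. The reduced product $\colim_N\prod_{n\geq N}Z_n$ lies in every $\Sigma^{-m}\tau^\perp$, and so in $(\tau^\st)^\perp$. By compactness, the induced map from $Y$ to it is essential. This is a contradiction.

For (2), finiteness of $M_p(k)$ gives $M_p(k)\wedge Z\in\Sigma^N\tau^\perp$ for some $N$. If $d>0$ is the degree of the self map, then $T_p(k)\wedge Z=\colim_j\Sigma^{-jd}M_p(k)\wedge Z$ lies in every $\Sigma^{-m}\tau^\perp$. It thus lies in both $\tau^\st$ and $(\tau^\st)^\perp$.
\end{proof}

We also need two standard chromatic facts. For the second, compare \cite{Hovey} and \cite[\S4]{Barthel}.

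\begin{lemma}\label{lem:vanish}
Let $B$ be a spectrum with $B_0\simeq\ast$. Suppose that for each $p$ there is an $n\geq1$ such that $M_p(n)\wedge B\simeq\ast$ and $T_p(k)\wedge B\simeq\ast$ for $1\leq k<n$. Then $B\simeq\ast$.
\end{lemma}
\begin{proof}
If $M_p(k+1)\wedge B\simeq\ast$, then $M_p(k)\wedge B\simeq T_p(k)\wedge B$. Descending on $k$ gives $B/p\simeq\ast$ for all $p$, so $B\simeq B_0$.
\end{proof}

\begin{lemma}\label{lem:acyclic}
If $R$ is a ring spectrum with $H\F_p\wedge R\simeq\ast$, then $M\wedge R\simeq\ast$ for all finite $p$-torsion spectra $M$ of sufficiently large type.
\end{lemma}
\begin{proof}
The spectrum $H\F_p$ is the colimit of the $P(n)=BP/(p,v_1,\dots,v_{n-1})$, so the unit $S^0\to P(n)\wedge R$ is null for some $n$. The unit of $K(m)$ factors through $P(n)$ for $n\leq m\leq\infty$, so $K(m)\wedge R\simeq\ast$ in this range. If $M$ has type at least $n$, then the ring spectrum $M\wedge DM\wedge R$ is $K(m)$-acyclic for $0\leq m\leq\infty$. It is contractible by the nilpotence theorem \cite[Theorem 3]{HS}, and so is its module $M\wedge R$.
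\end{proof}

\subsection{Connectivity and type}
We can now describe slice categories for the trivial group.

\begin{proposition}\label{prop:noneq}
Let $\tau\subset\Sp$ be a slice category and let $c=c_\tau$.
\begin{enumerate}
\item The spectrum $\Sigma^kH\kappa(\fp)$ lies in $\tau$ if $k\geq c(\fp)$, and in $\tau^\perp$ if $k<c(\fp)$.
\item We have $\tau=\tau^\st\cap\tau_{\geq c}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\kappa=\kappa(\fp)$. If $k<c(\fp)$, then $[E,\Sigma^kH\kappa]=[E_\fp,\Sigma^kH\kappa]=0$ for all $E\in\tau$. To finish (1), we suppose that $\Sigma^kH\kappa\notin\tau$ and show that $k<c(\fp)$.

Choose $Z\in\tau^\perp$ with $[\Sigma^kH\kappa,Z]\neq0$. Then $F(H\kappa,Z)$ is an $H\kappa$-module in $\tau^\perp$ with nonzero $\pi_k$. It has $\Sigma^kH\kappa$ as a retract, so $\Sigma^jH\kappa\in\tau^\perp$ for all $j\leq k$. When $\fp=0$, this says that $\pi_jE\otimes\Q=0$ for $E\in\tau$ and $j\leq k$, as required.

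When $\fp=p$, closure under extensions and filtered colimits shows that $\tau^\perp$ contains every spectrum whose homotopy groups are $p$-power torsion and vanish above degree $k$. For $j\leq k$, the Brown--Comenetz spectrum representing $E\mapsto\Hom(\pi_jE,\Z/p^\infty)$ is of this kind. Hence $\pi_jE_p=0$ for $E\in\tau$ and $j\leq k$, which proves (1).

For (2), one inclusion is clear. If $E\in\tau^\st\cap\tau_{\geq c}$, then $P^\tau E$ lies in $\tau^\st\cap\tau_{\geq c}\cap\tau^\perp$. It therefore suffices to show that any $Z$ in this triple intersection is contractible.

The rationalization $Z_0$ is a filtered colimit of copies of $Z$, so it lies in $\tau^\perp$. It is also a wedge of spectra $\Sigma^kH\Q$ with $k\geq c(0)$, so it lies in $\tau$. Thus $Z_0\simeq\ast$ and $Z\simeq\bigvee_pZ_p$. Passing to a summand, we may assume that $Z$ is $p$-torsion. Suppose that $Z\not\simeq\ast$. Then $c(p)<\infty$, so $H\F_p\in\tau^\st$ by (1).

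Apply Lemma~\ref{lem:acyclic} to the ring spectrum $f$ defining $\tau^\st$. It shows that $DM_p(n)\in\tau^\st$ for some $n\geq1$. By Lemma~\ref{lem:hull}(1), a suspension of $DM_p(n)$ lies in $\tau$, and so $M_p(n)\wedge Z$ is bounded above.

Suppose that $M_p(k+1)\wedge Z$ is bounded above, where $k\geq1$. Then the self map acts invertibly on $\pi_i(M_p(k)\wedge Z)$ for large $i$. These groups therefore agree with $\pi_i(T_p(k)\wedge Z)$, which vanishes by Lemma~\ref{lem:hull}(2). Descending on $k$, we find that $Z/p$ is bounded above. As $Z$ is $p$-torsion, $Z$ is bounded above too.

Let $\pi_jZ$ be the top nonzero homotopy group, so that $j\geq c(p)$. An element of order $p$ in this group gives an essential map $\Sigma^jH\F_p\to Z$. The source lies in $\tau$ by (1), and this contradicts $Z\in\tau^\perp$.
\end{proof}

Applying this to each $\tau_H$ and using Theorem~\ref{thm:detect}, we obtain the equivariant statement.

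\begin{theorem}\label{thm:determined}
Every slice category $\tau\subset\Sp^G$ is equal to $\tau^\st\cap\tau_{\geq c_\tau}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A finite spectrum of type greater than $k$ is $T_p(k)$-acyclic \cite{HS}. So the two conditions define a $G$-localizing subcategory containing $\cS$, and they are necessary. In particular, $\tau=\langle\cS\rangle$ has $c_\tau=c_\cS$.

Suppose that $E$ satisfies both conditions, and let $f$ define $\tau^\st$. By Theorem~\ref{thm:determined}, it suffices to show that $B=\Phi^Hf\wedge\Phi^HE$ is contractible for each $H$. We know that $\Phi^Hf\wedge\Phi^HY\simeq\ast$ for $Y\in\cS$.

If $c_\cS(H,0)=\infty$, then $(\Phi^HE)_0\simeq\ast$. Otherwise some $\Phi^HY$ is rationally nontrivial, and $(\Phi^Hf)_0\simeq\ast$. In both cases $B_0\simeq\ast$. Next fix $p$ and put $t=t_\cS(H,p)$. If $t=\infty$, then $c_\cS(H,p)=\infty$ and $B_p\simeq\ast$. Otherwise the thick subcategory theorem \cite{HS} gives $M_p(n)\wedge\Phi^Hf\simeq\ast$ for $n=\max(t,1)$, while $T_p(k)\wedge B\simeq\ast$ for $1\leq k<n$ by hypothesis. Lemma~\ref{lem:vanish} completes the proof.
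\end{proof}

\section{The classification of slice categories}\label{sec:class}

\subsection{Constraints on the connectivity}
The space $\Sub(G)$ is compact. By the theorem of Montgomery and Zippin, every subgroup close to $H$ is conjugate to a subgroup of $H$ that is close to $H$; see \cite[\S5.6]{tD79}. If $L$ is a proper subgroup of $H$, then the subgroups that are subconjugate to $L$ in $H$ form a closed subset of $\Sub(H)$ that omits $H$.

\begin{definition}
A function $c$ satisfies the \defemph{Smith condition} if $c(K,\fp)=\infty$ implies $c(H,\fp)=\infty$ whenever $K$ is normal in $H$ and either $\fp=p$ and $H/K\cong C_p$, or $\fp=0$ and $H/K$ is a circle.
\end{definition}

\begin{proposition}\label{prop:necessary}
If $\tau$ is a slice category, then $c=c_\tau$ is a connectivity function and satisfies the Smith condition.
\end{proposition}
\begin{proof}
Conjugation invariance and the inequality $c(H,p)\leq c(H,0)$ are clear. Fix $\fp$ and write $\kappa=\kappa(\fp)$.

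Suppose that $K_i\to H$ and $c(K_i,\fp)>k$ for all $i$. We must show that $c(H,\fp)>k$, and we may assume that $K_i\subset H$. By Proposition~\ref{prop:noneq}(1), each $R_{K_i}\Sigma^kH\kappa$ lies in $\tau^\perp$, and hence so does
\[
Z=\colim_N\prod_{i\geq N}R_{K_i}\Sigma^kH\kappa.
\]
For $K\subset H$, the functor $R_K$ is the right adjoint $R_K^H$ of $\Phi^K\colon\Sp^H\to\Sp$ followed by coinduction. Coinduction preserves products and colimits, so $Z$ is coinduced from the reduced product $Z'$ of the $H$-spectra $R^H_{K_i}\Sigma^kH\kappa$. We have
\[
\pi_j^L\big(R^H_{K_i}\Sigma^kH\kappa\big)=H^{k-j}\big((H/L)^{K_i};\kappa\big).
\]
If $L$ is a proper subgroup of $H$, then $(H/L)^{K_i}$ is empty for large $i$, so $\pi_\ast^LZ'=0$. On the other hand, $\pi_\ast^HZ'$ is the nonzero $\kappa$-vector space $A=\prod_i\kappa/\bigoplus_i\kappa$, placed in degree $k$. Thus $Z'\simeq R_H^H\Sigma^kHA$ and $Z\simeq R_H\Sigma^kHA$. It follows that $\Sigma^kHA$ and its retract $\Sigma^kH\kappa$ lie in $\tau_H^\perp$. Proposition~\ref{prop:noneq}(1) now gives $c(H,\fp)>k$.

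For the Smith condition, let $W=H/K$ be as in the definition and suppose that $c(K,\fp)=\infty$. Let $e\to S^0\to f$ define $\tau^\st$. Since $e\in\tau^\st$, we have $H\kappa\wedge\Phi^Ke\simeq\ast$. The $K$-geometric fixed points of $i_H^\ast e$ and $i_H^\ast f$ are $W$-spectra $e'$ and $f'$ that define a smashing ideal in $\Sp^W$.

Let $B=F(EW_+,H\kappa)$. Then $F(e',B)\simeq\ast$, because $H\kappa\wedge EW_+\wedge e'\simeq\ast$. Hence $e'\wedge B\simeq\ast$, and so $\Phi^He\wedge\Phi^WB\simeq\ast$. The homotopy of the $H\kappa$-module $\Phi^WB$ is obtained from $H^\ast(BW;\kappa)$ by inverting the Euler classes of the nontrivial characters. It is nonzero in both cases under consideration, so $H\kappa\wedge\Phi^He\simeq\ast$. Therefore $H\kappa\wedge\Phi^Hf\not\simeq\ast$, which means that $H\kappa\notin\tau_H^\st$. By Proposition~\ref{prop:noneq}(1), $c(H,\fp)=\infty$.
\end{proof}

\subsection{Compact generators}
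To realize a connectivity function, we need compact objects that attain it at a given subgroup and respect it everywhere else. The first part of the next lemma underlies the local constancy of type functions in \cite{BGH}.

\begin{lemma}\label{lem:const}
If $Y$ is a compact $G$-spectrum, then the homotopy type of $\Phi^KY$ is a locally constant function of $K\in\Sub(G)$. If $Y$ is a compact $H$-spectrum, then $\Phi^H(G_+\wedge_HY)\simeq(W_GH)_+\wedge\Phi^HY$.
\end{lemma}
\begin{proof}
A compact $H$-spectrum is a retract of a desuspension of a finite $H$-CW complex by a representation. After enlarging the representation and the complex, we can write it as the telescope of $S^{-U}\wedge\Sigma^\infty g$. Here $g$ is a self map of a finite pointed $H$-CW complex $A$, and $U$ is the restriction of a representation of $G$.

If $K\subset H$ is close to $H$, then it is not subconjugate to any of the finitely many proper isotropy groups of $A$ and $U$. So $A^K=A^H$, $U^K=U^H$, and $g^K=g^H$. This gives the first claim. The second follows from the natural homeomorphism $(G_+\wedge_HA)^H\cong(W_GH)_+\wedge A^H$.
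\end{proof}

\begin{definition}
Let $c$ be a connectivity function. A \defemph{test object} for $(H,\fp)$ is a compact $H$-spectrum $Y$ with the following properties.
\begin{enumerate}
\item If $K\subset H$ and $c(K,\fq)=\infty$, then $(\Phi^KY)_\fq\simeq\ast$.
\item The spectrum $(\Phi^HY)_\fp$ has nonzero $\pi_0$, and $\Phi^HY$ is connective.
\item If $\fp=p$, then $\Phi^HY$ is $p$-torsion.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:bump}
Let $Y$ be a test object for $(H,\fp)$ and let $k\geq c(H,\fp)$ be an integer. There is a representation $V$ of $H$ with $V^H=0$ such that the compact $G$-spectrum
\[
X=G_+\wedge_H(S^V\wedge\Sigma^kY)
\]
lies in $\tau_{\geq c}$. The spectrum $\Sigma^k\Phi^HY$ is a retract of $\Phi^HX$.
\end{lemma}
\begin{proof}
We first show that $c$ is bounded above on the set of $(K,\fq)$ with $(\Phi^KY)_\fq\not\simeq\ast$. By Lemma~\ref{lem:const}, $\Sub(H)$ is a finite union of compact sets $C$ on which $\Phi^KY$ is constant. If $(\Phi^KY)_\fq\not\simeq\ast$ on $C$, then the increasing open sets $\{K:c(K,\fq)\leq j\}$ cover $C$, so $c(-,\fq)$ is bounded above there. If $\Phi^KY$ is rationally nontrivial on $C$, the bound for $\fq=0$ serves for all $\fq$. Otherwise only finitely many $\fq$ are involved.

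Consequently there is an $N\geq0$ such that $(\Sigma^{N+k}\Phi^KY)_\fq$ is $c(K,\fq)$-connective for all $K\subset H$ and all $\fq$.

Choose an open neighborhood $O$ of $H$ in $\Sub(H)$ on which $\Phi^KY\simeq\Phi^HY$ and $c(K,\fp)\leq k$. For $K\in O$, the spectrum $(\Sigma^k\Phi^KY)_\fq$ is already $c(K,\fq)$-connective for all $\fq$. Indeed, if $\fp=0$ then $c(K,\fq)\leq k$ for all $\fq$, and if $\fp=p$ then only $\fq=p$ matters.

For each $K\notin O$, the Peter--Weyl theorem provides a representation of $H$ that has nonzero $K$-fixed vectors but no nonzero $H$-fixed vectors. Dimensions of fixed subspaces are locally constant, and the complement of $O$ is compact. So a finite sum $V$ of such representations has $V^H=0$ and $\dim V^K\geq N$ for all $K\notin O$.

We have shown that $S^V\wedge\Sigma^kY\in(\tau_{\geq c})^H$, so $X\in\tau_{\geq c}$ by Corollary~\ref{cor:families}. The last assertion follows from Lemma~\ref{lem:const}.
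\end{proof}

The Smith condition supplies test objects. The construction is based on tom Dieck's analysis of the prime ideals of the Burnside ring \cite[\S5.7]{tD79}.

\begin{lemma}\label{lem:burnside}
Let $c$ be a connectivity function satisfying the Smith condition, and suppose that $c(H,\fp)<\infty$. There is a test object $Y$ for $(H,\fp)$ such that $\Phi^HY$ is a wedge of spheres if $\fp=0$, and a wedge of mod $p$ Moore spectra if $\fp=p$.
\end{lemma}
\begin{proof}
For $\fq\in\Spec\Z$, let $D_\fq$ be the closed set of $K\subset H$ with $c(K,\fq)=\infty$. Note that $D_q\subset D_0$ for all primes $q$. Suppose that $H\notin D_\fq$. We will construct a compact $H$-spectrum $Y_\fq$ such that $(\Phi^KY_\fq)_\fq\simeq\ast$ for all $K\in D_\fq$, and such that $\Phi^HY_\fq$ is a wedge of spheres with bottom cell in dimension $0$.

Fix $K\in D_\fq$. Consider the $K'\in D_\fq$ for which
\[
\chi\big((H/J)^{K'}\big)\equiv\chi\big((H/J)^K\big)\pmod\fq\qquad\text{for all }J\subset H.
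\]
They form a nonempty set, which is closed by Lemma~\ref{lem:const}. A chain of subgroups converges to the closure of its union, so this set has a maximal element $L$. We have $L\neq H$.

Suppose that $W_HL$ contains a copy of $C_q$ (if $\fq=q$) or a circle (if $\fq=0$), and let $L'$ be its preimage. Then $L'\in D_\fq$ by the Smith condition. Also $\chi((H/J)^{L'})\equiv\chi((H/J)^L)$ modulo $\fq$, by the usual fixed point formula for Euler characteristics. This contradicts maximality. So $W_HL$ is finite, and its order is nonzero modulo $\fq$.

Let $\alpha\colon S^0\to S^0$ be the equivariant Euler characteristic of $H/L$, so that $\Phi^{K'}\alpha$ has degree $\chi((H/L)^{K'})$. This degree is $0$ for $K'=H$, and it is congruent to $|W_HL|$ for $K'=K$. The cofiber of $\alpha$ therefore has $H$-geometric fixed points $S^0\vee S^1$, and its $K'$-geometric fixed points are $\fq$-locally contractible for all $K'$ near $K$. Since $D_\fq$ is compact, a finite smash product of such cofibers serves as $Y_\fq$.

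If $\fp=p$, take $Y=Y_p\wedge S^0/p$. If $\fp=0$, then $H$ lies in no $D_\fq$. The spectra $\Phi^KY_0$ for $K\in D_0$ are finite and torsion, and they have finitely many homotopy types. They thus involve only finitely many primes $q_1,\dots,q_r$, and we take $Y=Y_0\wedge Y_{q_1}\wedge\dots\wedge Y_{q_r}$.
\end{proof}

\begin{theorem}\label{thm:tauc}
Let $c$ be a connectivity function satisfying the Smith condition. Then $\tau_{\geq c}$ is generated by compact objects, and
\[
\tau_{\geq c}^\st=\{E:(\Phi^HE)_\fp\simeq\ast\text{ whenever }c(H,\fp)=\infty\}.
\]
\end{theorem}
\begin{proof}
Let $\cS$ be a set of representatives for the compact objects of $\tau_{\geq c}$. Lemmas~\ref{lem:bump} and~\ref{lem:burnside} show that $c_\cS=c$, and that $t_\cS(H,p)\leq1$ whenever $c(H,p)<\infty$. So condition (2) of Theorem~\ref{thm:A} follows from condition (1), and $\langle\cS\rangle=\tau_{\geq c}$. Applying the same theorem to the set of all desuspensions of objects of $\cS$ identifies the stable hull.
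\end{proof}

\subsection{Realization}
It remains to combine a connectivity function with an arbitrary smashing ideal. The point is that truncation with respect to $\tau_{\geq c}$ preserves every smashing ideal with the same support as $c$.

\begin{theorem}\label{thm:realize}
Let $\cL$ be a smashing ideal defined by $e\to S^0\to f$, and let $c$ be a connectivity function with the same support. Then $\tau=\cL\cap\tau_{\geq c}$ is a slice category with $\tau^\st=\cL$ and $c_\tau=c$, and
\[
P_\tau E\simeq P_{\tau_{\geq c}}(e\wedge E).
\]
\end{theorem}
\begin{proof}
The Smith condition depends only on the support. It holds for $c_\cL$ by Proposition~\ref{prop:necessary}, and so it holds for $c$. By Theorem~\ref{thm:tauc}, $\sigma=\tau_{\geq c}$ is a slice category and $\cL\subset\sigma^\st$. Note also that $H\kappa(\fp)\in\cL_H$ for $(H,\fp)\in\supp c$, by Proposition~\ref{prop:noneq}(1).

Let $E\in\cL$. We claim that $Z=P^\sigma E$ lies in $\cL$, or equivalently that $B=\Phi^Hf\wedge\Phi^HZ$ is contractible for all $H$. Since $Z\in\sigma^\st\cap\sigma^\perp$, Lemma~\ref{lem:hull}(2) gives $T_p(k)\wedge B\simeq\ast$ for all $p$ and all $k\geq1$. If $(H,\fp)\notin\supp c$, then $(\Phi^HZ)_\fp\simeq\ast$, and so $B_\fp\simeq\ast$. If $(H,\fp)\in\supp c$, then $H\kappa(\fp)\wedge\Phi^Hf\simeq\ast$. For $\fp=0$ this gives $B_0\simeq\ast$, and for $\fp=p$ it gives $M_p(n)\wedge B\simeq\ast$ for some $n$, by Lemma~\ref{lem:acyclic}. The claim now follows from Lemma~\ref{lem:vanish}.

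For arbitrary $E$, it follows that $P_\sigma(e\wedge E)\in\cL\cap\sigma=\tau$. The cofiber of $P_\sigma(e\wedge E)\to E$ is an extension of $f\wedge E\in\cL^\perp$ by $P^\sigma(e\wedge E)\in\sigma^\perp$, so it lies in $\tau^\perp$. This produces the sequence \eqref{eq:trunc}, with a functor $P_\tau$ that preserves filtered colimits. Since every $G$-spectrum is a filtered colimit of compact ones, $\tau$ is generated by the values of $P_\tau$ on compact objects. So $\tau$ is a slice category.

For integers $k\geq c(H,\fp)$ we have $E[H]\wedge\Sigma^kH\kappa(\fp)\in\tau$, and hence $c_\tau=c$. Finally, $\tau^\st\subset\cL$, and for equality it suffices to show that any $E\in\cL\cap(\tau^\st)^\perp$ is contractible. For such an $E$ we have $P_\sigma\Sigma^nE\simeq P_\tau\Sigma^nE\simeq\ast$ for all $n$. Thus $E$ lies in both $\sigma^\st$ and $(\sigma^\st)^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
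For a slice category $\tau$, the supports of $c_\tau$ and $\tau^\st$ agree, since the vanishing of $(\Phi^HE)_\fp$ is a localizing condition that is preserved by desuspension. So the assignment is well defined by Proposition~\ref{prop:necessary}. It is injective by Theorem~\ref{thm:determined} and surjective by Theorem~\ref{thm:realize}.

If $\tau$ is generated by compact objects, then so is $\tau^\st$. Conversely, suppose that $\cL=\tau^\st$ is generated by compact objects. Put $c=c_\tau$, and let $\tau'$ be generated by the compact objects of $\tau$. Lemma~\ref{lem:hull}(1) shows that $(\tau')^\st=\cL$, so it suffices to prove that $c_{\tau'}\leq c$.

For this it is enough to find, for each $(H,\fp)\in\supp c$, a test object that lies in $\cL^H$. Indeed, the spectrum $X$ of Lemma~\ref{lem:bump} then lies in $\cL$ by Corollary~\ref{cor:families}, and hence in $\tau'$. Every compact object of $\cL^H$ satisfies condition (1) for a test object, because $\supp\cL=\supp c$. Moreover, there is a compact $Y\in\cL$ with $(\Phi^HY)_\fp\not\simeq\ast$. If $\fp=p$, then a suitable shift of $i_H^\ast Y\wedge S^0/p$ is a test object.

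Let $\fp=0$, and let $\mathcal J$ be the class of spectra $\Phi^HY'$ with $Y'\in\cL^H$ compact. Write $\tilde E\cP$ for the colimit of the spheres $S^V$, where $V$ runs over representations of $H$ with $V^H=0$. For compact $Y'$ we have
\[
[\Phi^HY',\Phi^HY'']\cong[Y',\tilde E\cP\wedge Y'']^H\cong\colim_V\,[Y',S^V\wedge Y'']^H.
\]
So maps between objects of $\mathcal J$ lift to maps between compact objects of $\cL^H$, and $\mathcal J$ is closed under cofibers as well as shifts.

The class $\mathcal J$ contains the rationally nontrivial finite spectrum $\Phi^HY$. By Theorem~\ref{thm:A} for the trivial group, the shifts of this spectrum generate $\Sp$. Hence $S^0$ lies in the thick subcategory that it generates \cite{Neeman}, and so $S^0$ is a retract of an object of $\mathcal J$. The cofiber of the complementary idempotent is $S^0\vee S^1$. Any compact $Y'\in\cL^H$ with $\Phi^HY'\simeq S^0\vee S^1$ is the required test object.
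\end{proof}

\begin{corollary}\label{cor:sphere}
The slice categories that contain some $S^N$ are exactly the categories $\tau_{\geq c}$, where $c$ is a connectivity function that never takes the value $+\infty$. They are all generated by compact objects.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:hull}(1), $\tau$ contains some $S^N$ if and only if $\tau^\st=\Sp^G$. Now apply Theorem~\ref{thm:B}.
\end{proof}

\begin{remark}
Not every slice category is generated by compact objects. For $n\geq2$, the smashing ideal of $p$-local $E(n)$-acyclic spectra is not, by the disproof of the telescope conjecture \cite{BHLS}. By Theorem~\ref{thm:B}, its connective objects form a slice category that is not either.
\end{remark}

For finite $G$, Burklund, Hausmann, Levy, and Meier show that a conjugation invariant function $t\colon\Sub(G)\to\mathbb N\cup\{\infty\}$ is of the form $H\mapsto\type\Phi^HX$, for a compact $p$-local $G$-spectrum $X$, if and only if
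\begin{equation}\label{eq:KL}
t(K)\leq t(H)+1\quad\text{whenever $K\lhd H$ and $H/K$ is a cyclic $p$-group}
\end{equation}
\cite[Theorem 1.3]{BHLM}; see also \cite{OpenAI}. We use this recent result only in the next corollary.

\begin{corollary}\label{cor:finite}
Let $G$ be finite. The slice categories generated by compact objects correspond bijectively to the pairs of conjugation invariant functions $c(H,\fp)\in\Z\cup\{\pm\infty\}$ and $t(H,p)\in\mathbb N\cup\{\infty\}$ such that, for all $H$ and all primes $p$,
\begin{enumerate}
\item $c(H,p)\leq c(H,0)$,
\item $t(H,p)=0$ exactly when $c(H,0)<\infty$,
\item $t(H,p)=\infty$ exactly when $c(H,p)=\infty$, and
\item $t(-,p)$ satisfies \eqref{eq:KL}.
\end{enumerate}
The category attached to $(c,t)$ is defined by the two conditions of Theorem~\ref{thm:A}.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:A}, a smashing ideal generated by compact objects is determined by the function $t$ of its compact objects. This function satisfies (4), and conditions (2) and (3) say that the ideal has the same support as $c$. By Theorem~\ref{thm:B}, it remains to realize every $t$ that satisfies (4) and for which the vanishing of $t(H,p)$ is independent of $p$.

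For each $p$, choose a compact $p$-local $X_p$ with type function $t(-,p)$. Then $X_p\vee\Sigma X_p$ is the $p$-localization of a compact $G$-spectrum $Y_p$ \cite{Neeman}. Let $q_1,\dots,q_r$ be the primes that occur in the torsion spectra $\Phi^KY_2$ with $t(K,2)>0$. The set consisting of $Y_2\wedge Y_{q_1}\wedge\dots\wedge Y_{q_r}$ and all of the $Y_p\wedge S^0/p$ has type function $t$.
\end{proof}

\section{Representation spheres}\label{sec:reps}

For a finite group, the geometric fixed points of an induced representation sphere are wedges of spheres. So condition (2) of Theorem~\ref{thm:A} is redundant for such generators, and $c_\cS$ does not depend on $\fp$. The regular slice category $\tau_{\geq n}$ is $G$-localizing by the double coset formula, and its connectivity function is
\[
\nu_n(K)=\min\{k[H:K] : K\subset H,\ k|H|\geq n\}=\lceil n/|K|\rceil.
\]
This recovers \cite[Theorem 2.5]{HY}. Groups of positive dimension behave differently.

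\begin{example}\label{ex:SO3}
Let $G=SO(3)$ and let $\cS=\{G_+\wedge_{O(2)}S^{\det}\}$. The underlying space of the generator is the Thom space of the tautological line bundle over $\mathbb RP^2$, which is $\mathbb RP^3$. At the trivial subgroup, $c_\cS$ therefore takes the value $1$ at $\fp=2$ and the value $3$ at every other $\fp$.
\end{example}

\begin{example}
For any compact Lie group, extend $\nu_n$ to infinite subgroups by giving it the value $1$ if $n>0$ and $0$ if $n\leq0$. Subgroups close to an infinite subgroup have more than $|n|$ elements, so this function is locally constant. By Corollary~\ref{cor:sphere}, the categories $\tau_{\geq\nu_n}$ are generated by compact objects. They restrict to the regular slice filtration on every finite subgroup.
\end{example}

An invertible $G$-spectrum $X$ has a dimension function $d_X$, defined by $\Phi^HX\simeq S^{d_X(H)}$. For a virtual representation sphere $S^V$, this is $H\mapsto\dim V^H$. The following extends the criterion of \cite[\S3]{HY}.

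\begin{theorem}\label{thm:smash}
Let $\tau$ and $\tau'$ be slice categories and let $X$ be invertible. Then $X\wedge\tau\subset\tau'$ if and only if $\tau^\st\subset(\tau')^\st$ and $c_\tau+d_X\geq c_{\tau'}$. Smashing with $X$ is an equivalence $\tau\to\tau'$ if and only if both of these are equalities.
\end{theorem}
\begin{proof}
Smashing with $X$ is an autoequivalence of $\Sp^G$ that commutes with smashing with orbits and preserves every ideal. So $X\wedge\tau$ is a slice category with stable hull $\tau^\st$ and connectivity function $c_\tau+d_X$. Both claims follow from Theorem~\ref{thm:determined}.
\end{proof}

\section{Slices for finite $p$-groups}\label{sec:pgroups}

Let $G$ have order $p^k$ with $k\geq1$. Write $\tau_{\geq n}\sim\tau_{\geq m}$ if smashing with some invertible $G$-spectrum carries one category onto the other. By Theorem~\ref{thm:smash}, this happens exactly when $\nu_n-\nu_m$ is the dimension function of an invertible $G$-spectrum. For $p$-groups these functions are known.

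\begin{theorem}[{\cite[\S III.5]{tD87}, \cite{FLM}; see also \cite{Angeltveit}}]\label{thm:BorelSmith}
A conjugation invariant function $\varphi\colon\Sub(G)\to\Z$ is the dimension function of an invertible $G$-spectrum if and only if it is that of a virtual real representation, and if and only if the following Borel--Smith conditions hold for all $H\lhd K\subset G$.
\begin{enumerate}
\item If $K/H\cong C_p$ and $p$ is odd, then $\varphi(H)-\varphi(K)$ is even.
\item If $K/H\cong C_p\times C_p$, then $\varphi(H)-\varphi(K)=\sum_L(\varphi(L)-\varphi(K))$, where $L/H$ runs over the subgroups of order $p$.
\item If $K/H$ is $C_4$ or $Q_8$, and $L/H$ is its subgroup of order $2$, then $\varphi(H)-\varphi(L)$ is divisible by $2$ or by $4$, respectively.
\end{enumerate}
\end{theorem}

For $\nu_n-\nu_m$, these become conditions on $p$-adic digits. Define $a_d(n)\in\{0,\dots,p-1\}$ by
\[
-n\equiv\sum_{d=0}^{k-1}a_d(n)p^d\pmod{p^k}.
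\]

\begin{theorem}\label{thm:digits}
Put $\delta_d=a_d(m)-a_d(n)$ for $0\leq d<k$. Then $\tau_{\geq n}\sim\tau_{\geq m}$ if and only if the $\delta_d$ are
\begin{enumerate}
\item all even, when $G$ is cyclic and $p$ is odd;
\item all of the same parity, when $G$ is cyclic and $p=2$;
\item all equal and even, when $G$ is not cyclic and $p$ is odd;
\item all equal, when $G$ is not cyclic and $p=2$.
\end{enumerate}
\end{theorem}
\begin{proof}
On subgroups of order $p^d$, the function $\nu_n-\nu_m$ has the value
\[
\varphi_d=\lfloor-m/p^d\rfloor-\lfloor-n/p^d\rfloor,
\]
and so $\varphi_d-p\varphi_{d+1}=\delta_d$. Consider the Borel--Smith conditions for a pair $H\lhd K$ with $|H|=p^d$. For $K/H\cong C_p$ with $p$ odd, the condition says that $\delta_d$ is even. For $K/H\cong C_p\times C_p$, it reads
\[
\varphi_d-(p+1)\varphi_{d+1}+p\varphi_{d+2}=0,
\]
which says that $\delta_d=\delta_{d+1}$. When $p=2$, we have $\varphi_d-\varphi_{d+1}=\delta_d+\delta_{d+1}+2\varphi_{d+2}$. So the condition for $C_4$ is $\delta_d\equiv\delta_{d+1}\pmod2$, and the condition for $Q_8$ is
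\begin{equation}\label{eq:Q8}
\delta_d+\delta_{d+1}+2\delta_{d+2}\equiv0\pmod4.
\end{equation}
This proves (1) and (2), and shows that the conditions in (3) and (4) are sufficient. It also shows that every $\delta_d$ must be even when $p$ is odd.

It remains to see that the $\delta_d$ must be equal when $G$ is not cyclic. If $G$ contains $C_p\times C_p$, then this subgroup lies in a subgroup $K$ of order $p^{d+2}$ for each $0\leq d\leq k-2$. Since $K$ is not cyclic, it has $C_p\times C_p$ as a quotient, and $\delta_d=\delta_{d+1}$.

Otherwise $G$ is generalized quaternion. The same argument, starting from a subgroup $Q_8$, gives $\delta_1=\dots=\delta_{k-1}$. Now \eqref{eq:Q8} with $d=0$ says that $\delta_0\equiv\delta_1\pmod4$. As both lie in $\{-1,0,1\}$, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:BorelSmith}, invertible spectra and virtual representation spheres give the same relation. All $p^k$ strings of digits occur, and we count them modulo the relations of Theorem~\ref{thm:digits}. In case (1), a class is a string of parities, so there are $2^k$ classes. In case (2), each string is identified with its complement, leaving $2^{k-1}$. In case (3), each class contains exactly one string whose least digit is $0$ or $1$, and there are $p^k-(p-2)^k$ such strings. In case (4), only the two constant strings are identified, leaving $2^k-1$.
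\end{proof}

\end{document}
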